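\documentclass[centertags,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\cH{\mathcal H}
\def\cF{\mathcal F}
\def\cO{\mathcal O}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\K{\mathbb K}
\def\FF{\mathbb F}
\def\PP{\mathbb P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Non-Galois subfields of the Hermitian function field]{Non-Galois subfields of large genus of the Hermitian function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Wang recently proved that the Hermitian function field $\cH_q$ is Galois over every subfield of genus at least $3q/2$ over which it is separable. In this paper we study subfields of genus down to the order $q^{2/3}$. When $q$ is a cube, we construct subfields of genus $(q^{2/3}-q^{1/3})/2$ over which $\cH_q$ has alternating or symmetric monodromy group. Conversely, we show that a primitive extension $\cH_q/F$ is Galois as soon as $F$ has genus at least $Cq^{2/3}$ and gonality at least $Cq^{1/3}$, for an absolute constant $C$. Our examples attain both orders of magnitude. Finally, we determine all parameters for which the function fields $\tilde{\cY}_{n,s}$, and $\tilde{\cX}_{a,b,n,s}$ with $b<a$, of Beelen, Drue, Montanucci and Zini are subfields of a Hermitian function field.
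\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a function field of genus $g$ over $\FF_{q^2}$, and let $N(F)$ be the number of its rational places. One calls $F$ maximal when $N(F)$ equals the Hasse--Weil bound $q^2+1+2gq$. The basic example is the Hermitian function field $\cH_q=\FF_{q^2}(x,y)$ with $y^q+y=x^{q+1}$. All its subfields are maximal, and most known maximal function fields are Galois subfields of $\cH_q$, that is, fixed fields of subgroups of $\Aut(\cH_q)$.

Giulietti and Korchm\'aros \cite{GK} found the first maximal function field which is not a subfield of the corresponding Hermitian one. It has two generalizations, the GGS function field \cite{GGS} and the BM function field \cite{BM}. Subfields $\cY_{n,s},\cX_{a,b,n,s}$ of the first were studied in \cite{TTT}, and subfields $\tilde\cY_{n,s},\tilde\cX_{a,b,n,s}$ of the second in \cite{BDMZ}. Whether the latter embed in the Hermitian function field is left open in \cite[Section 5]{BDMZ}. The difficulty in such problems is that group theory only controls Galois subfields.

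Non-Galois subfields have been studied only recently. Ma and Wang \cite[Theorem B]{MW3} proved that a separable extension $\cH_q/F$ of degree at most $q/3$, with $g(F)\ge2$, is Galois. This applies whenever $g(F)\ge 3q/2$. The bound has the right order of magnitude, because of examples of degree $4q$ in \cite{MW1,BBTZ}. Those examples arise by composing two covers, so they say nothing about \emph{primitive} extensions, by which we mean separable extensions of degree greater than one without intermediate fields. Every separable extension $\cH_q/F$ is a tower whose top step is primitive. Hence one is led to ask: \textit{can $\cH_q/F$ be primitive and not Galois when $F$ has large genus? If so, how large can the genus be?}

We answer the first question affirmatively. Theorem \ref{mainF} gives an explicit copy of $\cH_q$ inside $\cH_{q^3}$, of index $d=q^2(q^2-q+1)$, with monodromy group $A_d$ or $S_d$. It lies in no proper Galois subfield. In the opposite direction, Theorem \ref{mainrigid} shows that a separable extension $\cH_q/F$ of degree $d\le cq^{4/3}$ has more than $\frac13\min\{d,q\}$ automorphisms, unless the gonality of $F$ is $O(1+d/q)$. Among subfields of gonality at least $Cq^{1/3}$, primitive non-Galois extensions therefore have genus $O(q^{2/3})$. The examples show that the two exponents cannot be lowered together. We have not been able to remove the assumption on the gonality.

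We also solve the problem of \cite{BDMZ} for all $\tilde\cY_{n,s}$, and for all $\tilde\cX_{a,b,n,s}$ with $b<a$. Apart from the cases where an embedding is already known, these fields embed in no Hermitian function field at all. The case $b=a$ remains open. Earlier results concern $\cH_{q^n}$ only. They include the Galois case for $s=1$ \cite{DM,BM}, the case $n=3$ for most parameters \cite{GK,TTT,MW3}, and the general case for $s=1$ \cite{MW2}.

Section \ref{sec:prel} collects the tools we need. The new subfields are constructed in Section \ref{sec:F}, and the converse is proved in Section \ref{sec:rigid}. Section \ref{sec:covering} deals with the covering problem.

\section{Preliminary results}\label{sec:prel}

Throughout, $q$ is a power of a prime $p$ and $\K$ is the algebraic closure of $\FF_p$. The gonality $\gamma(F)$ of a function field $F$ is the least degree of a nonconstant element of $\K F$. The monodromy group of a separable extension $E/F$ of degree $d$ is the Galois group of the Galois closure of $\K E/\K F$, seen as a subgroup of $S_d$.

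\subsection{The Hermitian function field}

The following facts can be found in \cite{HKT}. The curve $y^q+y=x^{q+1}$ is a smooth plane curve of degree $q+1$ with $q^3+1$ rational points, one of which is the point $P_\infty$ at infinity. It is projectively equivalent over $\FF_{q^2}$ to the Fermat curve of degree $q+1$. We have $dy=x^q\,dx$, and an affine point is rational if and only if its $x$-coordinate lies in $\FF_{q^2}$. If $P,P'$ are rational, then $(q+1)(P-P')$ is principal.

The group $\PGU(3,q)$ is transitive on the rational points, and each of them is fixed by a subgroup of order $q^3$. A nontrivial automorphism of $p$-power order fixes exactly one point.

\subsection{Three known theorems}

\begin{theorem}[Marggraf, see {\cite[Theorem 13.5]{Wie}}]\label{marggraf}
Let $G\le S_d$ be primitive. Suppose that a subgroup of $G$ is transitive on a set of $e$ points, with $1<e<d/2$, and fixes all other points. Then $G$ contains $A_d$.
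\end{theorem}

\begin{theorem}[Hou, Leung and Xiang \cite{HLX}]\label{kneser}
Let $L/K$ be a finite separable extension and let $A,B$ be nonzero $K$-subspaces of $L$. Let $AB$ be the span of the products, and let $K'$ be the field $\{z\in L\mid zAB\subseteq AB\}$. Then $\dim AB\ge\dim A+\dim B-[K':K]$.
\end{theorem}

\begin{theorem}[Ihara \cite{Iha}]\label{ihara}
A function field $E$ of genus $g$ over $\FF_{q^2}$ satisfies
\[
N(E)\le q^2+1+\tfrac12\Big(\sqrt{(8q^2+1)g^2+4(q^4-q^2)g}-g\Big).
\]
In particular, $N(E)\le q^2+1+\sqrt{2q^2g^2+q^4g}$.
\end{theorem}

\subsection{Heights and Riemann--Roch spaces}\label{subsec:heights}

Let $E$ be a function field over $\K$. The height over $E$ of a nonzero vector $(a_i)$ with entries in a finite extension $E'$ is
\[
h\big((a_i)\big)=-\frac1{[E':E]}\sum_R\min_i v_R(a_i),
\]
where $R$ runs over the places of $E'$. A ratio $a_i/a_j$ lying in $E$ has degree at most this height. The height of a form is that of its vector of coefficients, and the height of a linear subspace is that of its Pl\"ucker vector. A subspace and its annihilator have the same height, which is at most the sum of the heights of the vectors in any basis of the subspace.

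The next lemma is an instance of Castelnuovo's method. Theorem \ref{kneser} replaces the uniform position principle, which can fail in positive characteristic.

\begin{lemma}\label{castelnuovo}
Let $E$ be a function field of genus $g$ over $\K$. Let $D$ be a hyperplane section of a birational projective model of $E$, of degree $\delta\ge2$. If $i\ge1$ and $i\delta<g$, then
\[
\dim L(iD)\le i+1+\frac{i(i+1)\delta^2}{4(g-i\delta)}.
\]
\end{lemma}

\begin{proof}
Let $K$ be the function field of the dual projective space. The generic hyperplane meets the model in $\delta$ distinct smooth points. The Galois group of $K$ permutes them doubly transitively, since the variety of triples $(P_1,P_2,\Pi)$ with distinct points $P_1,P_2$ on a hyperplane $\Pi$ is irreducible. Hence these points form one place $\Gamma$ of $KE$, whose residue field $L$ is a primitive extension of $K$ of degree $\delta$.

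Let $U_j\subseteq L$ be the image of $K\otimes L(jD)$, and put $u_j=\dim_KU_j$. Since $\Gamma$ is equivalent to $D$, we have $u_j=\dim L(jD)-\dim L((j-1)D)$. By the Riemann--Roch theorem, $g=\sum_{j\ge1}(\delta-u_j)$.

The sequence $u_j$ is nondecreasing, $u_1\ge2$, and $U_jU_{j'}\subseteq U_{j+j'}$. Theorem \ref{kneser} then gives $u_{kj}\ge\min\{\delta,k(u_j-1)+1\}$ for all $k\ge1$. Therefore
\[
g\le j\sum_{k\ge0}\max\{0,\delta-k(u_j-1)\}\le j\delta+\frac{j\delta^2}{2(u_j-1)}.
\]
For $j\le i$ this yields $u_j\le1+j\delta^2/(2(g-i\delta))$. The claim follows from $\dim L(iD)=1+u_1+\dots+u_i$.
\end{proof}

\section{The function field $\cF_\beta$ and its monodromy group}\label{sec:F}

Let $\beta$ be a root of $T^{q+1}+T+1$. Then $\beta\ne0,-1$. Also $\beta\in\FF_{q^3}$, because $\beta^q=-(1+\beta)/\beta$ and this fractional linear map has order three. Write $\cH_{q^3}=\FF_{q^6}(x,y)$ with $x^{q^3+1}+y^{q^3+1}+1=0$, put $t=x^{q+1}+y^{q+1}+1$, and define
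\[
\cF_\beta:=\FF_{q^6}(u,v),\qquad
u=\frac{t^{q-1}x+\beta x^{q^2}}{t^{q-1}+\beta},\qquad
v=\frac{t^{q-1}y+\beta y^{q^2}}{t^{q-1}+\beta}.
\]
The goal of this section is the following result.

\begin{theorem}\label{mainF}
For every prime power $q$ we have $u^{q+1}+v^{q+1}+1=0$, so that $\cF_\beta$ has genus $q(q-1)/2$ and gonality $q$. The extension $\cH_{q^3}/\cF_\beta$ is separable of degree $d=q^2(q^2-q+1)$, and its monodromy group contains $A_d$. In particular, the extension is primitive and has no nontrivial automorphism.
\end{theorem}

We use homogeneous coordinates. For a vector $P=(x_0,x_1,x_2)$, write $P^{[k]}=(x_0^k,x_1^k,x_2^k)$. With the usual dot product, set
\[
t=P\cdot P^{[q]},\qquad t_3=P\cdot P^{[q^3]},\qquad
\psi(P)=t^{q-1}P+\beta P^{[q^2]}.
\]
Let $X$ and $Y$ be the plane curves $t_3=0$ and $t=0$. The entries of $\psi$ are forms of degree $q^2$, and $(u:v:1)=\psi(x:y:1)$.

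\begin{lemma}\label{morphism}
The map $\psi$ is a morphism $\PP^2\to\PP^2$ which is \'etale outside $Y$. It restricts to a separable $\PGU(3,q)$-equivariant morphism $X\to Y$ of degree $d$.
\end{lemma}

\begin{proof}
If $t=0$, then $\psi(P)=\beta P^{[q^2]}\ne0$. If $t\ne0$, then
\begin{equation}\label{eq:nonzero}
\psi(P)\cdot P^{[q]}=(1+\beta)t^q\ne0.
\end{equation}
So $\psi$ is a morphism. When $t\ne0$, the tangent vectors of $\PP^2$ at $P$ are represented by the vectors $w$ with $w\cdot P^{[q]}=0$. As $dt=dP\cdot P^{[q]}$, the differential of $\psi$ sends such a $w$ to $t^{q-1}w$. By \eqref{eq:nonzero}, this is not a multiple of $\psi(P)$ unless $w=0$. Hence $\psi$ is \'etale at $P$.

Next we compute
\begin{align*}
\psi(P)\cdot\psi(P)^{[q]}
&=\big(t^{q-1}P+\beta P^{[q^2]}\big)\cdot\big(t^{q^2-q}P^{[q]}+\beta^qP^{[q^3]}\big)\\
&=(1+\beta+\beta^{q+1})\,t^{q^2}+\beta^qt^{q-1}t_3=\beta^qt^{q-1}t_3 .
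\end{align*}
Thus $\psi$ maps $X$ to $Y$. Pulling back a line shows that the degree is $q^2(q^3+1)/(q+1)=d$. The map is separable because it is unramified where $t\ne0$. Finally, a unitary matrix over $\FF_{q^2}$ preserves $t$ and $t_3$, and commutes with $P\mapsto P^{[q^2]}$.
\end{proof}

Let $O$ be the set of the $q^3+1$ points of $Y$ which are rational over $\FF_{q^2}$. These points also lie on $X$, and $\psi$ fixes each of them.

\begin{lemma}\label{ramification}
The morphism $X\to Y$ is ramified exactly at the points of $O$, with ramification index $q^2$.
\end{lemma}

\begin{proof}
Let $P\in X\cap Y$. The points $P$ and $P^{[q^2]}$ both lie on the two lines with coordinates $P^{[q]}$ and $P^{[q^3]}$. If the points were distinct, the lines would be distinct too, which is impossible. Hence $X\cap Y=O$, and by Lemma \ref{morphism} no other point is ramified.

Let $P\in O$. A linear change of coordinates over $\FF_{q^2}$ does not alter the formula for $\psi$. So we may assume that $P$ is the origin, that $t=y^q+y-x^{q+1}$, and that $X$ is given by $y^{q^3}+y=x^{q^3+1}$. Then $x$ is a local parameter at $P$ on both curves. On $X$ the function $y$ has valuation $q^3+1$, so $t^{q-1}=x^{q^2-1}+\cdots$. The pullback of $x$ is
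\[
\frac{t^{q-1}x+\beta x^{q^2}}{t^{q-1}+\beta}=\frac{1+\beta}{\beta}\,x^{q^2}+\cdots,
\]
which has valuation $q^2$.
\end{proof}

\begin{proposition}\label{primitive}
The extension $\K(X)/\K(Y)$ defined by $\psi$ is primitive.
\end{proposition}

\begin{proof}
Suppose that $\K(Y)\subsetneq L\subsetneq\K(X)$, and put $b=[\K(X):L]$. For $P\in O$ let $P_L$ be the place of $L$ below $P$. By Lemma \ref{ramification}, $P$ is the only ramified point in its fibre over $Y$. So if $P_L$ is ramified over $\K(Y)$, then $P$ is the only place above $P_L$ and $b$ is a proper divisor of $q^2$. If $P_L$ is unramified, then $e(P|P_L)=q^2\le b$. We treat two cases.

\medskip\noindent
\textbf{Case 1: $b\le q^2$.} Then $b$ is a power of $p$, and every $P\in O$ is totally ramified in $\K(X)/L$. Choose distinct $P,P'\in O$ and $z\in\K(X)$ with divisor $(q^3+1)(P-P')$. The norm of $z$ to $L$ has the same divisor on $X$ as $z^b$. Hence $z^b\in L$, and $z\in L$ by separability. This forces $b\mid q^3+1$, a contradiction.

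\medskip\noindent
\textbf{Case 2: $b>q^2$.} By Case 1, every proper intermediate field is of this type, and so is unramified over $\K(Y)$. The compositum of all of them is unramified, hence different from $\K(X)$. We may take $L$ to be this compositum. Then $L$ is preserved by $\PGU(3,q)$.

The subgroup of order $q^3$ fixing $P$ also fixes $P_L$, and acts freely on the other $b-q^2$ places above $P_L$. Thus $b=q^2b_1$ with $b_1>1$ and $b_1\equiv1\pmod q$. From $b_1[L:\K(Y)]=q^2-q+1$ we get $[L:\K(Y)]\equiv1\pmod q$ as well. Both factors are then at least $q+1$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainF}]
A smooth plane curve of degree $q+1$ has genus $q(q-1)/2$ and gonality $q$. In view of Lemma \ref{morphism}, it remains to consider the monodromy group. It is primitive by Proposition \ref{primitive}. By Lemma \ref{ramification}, an inertia group over a point of $O$ has one orbit of length $q^2$ and fixes everything else. Since $1<q^2<d/2$, Theorem \ref{marggraf} applies.
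\end{proof}

\begin{remark}
As an abstract function field, $\cF_\beta$ is isomorphic to the Galois subfield $\FF_{q^6}(x^{q^2-q+1},y^{q^2-q+1})$; what is new is the embedding. By equivariance, each subgroup $G\le\PGU(3,q)$ gives a cover $X/G\to Y/G$ of degree $d$. Its pullback to $Y$ is $X\to Y$, so its monodromy group contains $A_d$ too.
\end{remark}

\section{Subfields of large genus and gonality}\label{sec:rigid}

We now show that the fields $\cF_\beta$ occur at the threshold where automorphisms are forced to exist. We make no attempt to optimize the constants.

\begin{theorem}\label{mainrigid}
Let $\FF_{q^2}\subset F\subseteq\cH_q$, with $\cH_q/F$ separable of degree $d\le10^{-10}q^{4/3}$. If $\gamma(F)>10^7\max\{1,d/q\}$, then
\[
|\Aut(\cH_q/F)|>\tfrac13\min\{d,q\}.
\]
\end{theorem}

\begin{corollary}\label{corrigid}
If $\cH_q/F$ is primitive, $g(F)\ge10^{10}q^{2/3}$ and $\gamma(F)\ge10^{10}q^{1/3}$, then $\cH_q/F$ is Galois of prime degree.
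\end{corollary}

\begin{proof}
The Hurwitz genus formula gives $d\le q^2/(2g(F)-2)\le10^{-10}q^{4/3}$. The case $d=2$ is clear. For $d\ge3$, Theorem \ref{mainrigid} provides a nontrivial automorphism, whose fixed field must be $F$.
\end{proof}

The hypotheses of Theorem \ref{mainrigid} are in force for the rest of the section. They imply $q>3\cdot10^7$. Put
\[
r=q+1,\qquad \mu=\min\{d,q\},\qquad \ell=\big\lfloor10^{-5}q\mu/d\big\rfloor .
\]
Since $q\mu/d=\min\{q,q^2/d\}$, one checks that
\begin{equation}\label{eq:ell}
100\le\ell\le10^{-5}q,\qquad \ell^2\ge100d,\qquad \ell d\le10^{-5}q^2,\qquad \gamma(F)>48r/\ell .
\end{equation}

Let $X$ now be the curve $y^q+y=x^{q+1}$, and let $f:X\to Y$ be the morphism given by $F\subseteq\cH_q$. We first show that each component of $X\times_YX$ satisfies two equations of small degree. We then deduce that a component with many rational places is the graph of an automorphism.

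\subsection{Equations of small degree}

Let $\Omega$ be an algebraic closure of $\K(X)$. The generic fibre of $f$ is a set $\Sigma\subset\PP^2(\Omega)$ of $d$ points, conjugate over $\K F$. The gonality enters only through the next lemma.

\begin{lemma}\label{nocurve}
A plane curve of degree $a\le3d/\ell$ over $\Omega$ contains fewer than $a\ell/3$ points of $\Sigma$.
\end{lemma}

\begin{proof}
Otherwise some irreducible component, of degree $b\le3d/\ell$, contains at least $b\ell/3$ points of $\Sigma$. Let $\Gamma_1,\dots,\Gamma_k$ be its distinct conjugates over $\K F$, and put $c=kb$. By B\'ezout's theorem and inclusion--exclusion,
\[
d\ge jb\ell/3-(jb)^2/2\qquad\text{for }1\le j\le k .
\]
If $c>6d/\ell$, we can choose $j$ with $6d/\ell<jb\le9d/\ell$. The right-hand side then exceeds $2d-41d^2/\ell^2>d$. Hence $c\le6d/\ell$.

Let $\Psi$ be the form of degree $c$ defining $\Gamma_1\cup\dots\cup\Gamma_k$. It vanishes on all of $\Sigma$, by transitivity. As $2cb<b\ell/3$, every form of degree at most $2c$ vanishing on $\Sigma$ is divisible by $\Psi$. In particular $\Psi$ spans the space of forms of degree $c$ vanishing on $\Sigma$, so we may take its coefficients in $\K F$.

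Let $V$ be the space of forms of degree $2c$ vanishing on $\Sigma$. We estimate its height over $\K F$ in two ways. Each point of $\Sigma$ has height $r/d$. So the annihilator of $V$ has a basis of at most $\binom{2c+2}2$ vectors of height $2cr/d$. On the other hand, $V$ consists of the multiples of $\Psi$. If $\Psi$ is scaled to have nonzero reduction at a place, multiplication by this reduction is still injective. Hence $h(V)=\binom{c+2}2h(\Psi)$, and
\[
h(\Psi)\le 8cr/d\le48r/\ell .
\]
Since $c<r$, no form of degree $c$ over $\K$ vanishes on $\Sigma$. So some ratio of coefficients of $\Psi$ is a nonconstant element of $\K F$ of degree at most $48r/\ell$. This contradicts \eqref{eq:ell}.
\end{proof}

Fix a geometrically irreducible component $T\subset\PP^2\times\PP^2$ of $X\times_YX$ which is defined over $\FF_{q^2}$. Let $E=\FF_{q^2}(x,y,x',y')$ be its function field. Both projections $T\to X$ are separable, and they have the same degree $e\le d$.

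\begin{proposition}\label{twoequations}
There are coprime bihomogeneous forms $\Phi_1,\Phi_2$ over $\FF_{q^2}$, of bidegree at most $(18\ell,2\ell)$, which vanish on $T$ and whose Jacobian determinant with respect to $x',y'$ is nonzero in $E$.
\end{proposition}

\begin{proof}
Let $K=\K(x,y)$, and let $U=(U_0,U_1,U_2)$ be coordinates on the second plane. Denote by $J_i\subseteq K[U]_i$ the $K$-span of the forms $\Phi(x,y,1;U)$, where $\Phi$ has constant coefficients, has bidegree $(9i,i)$, and vanishes on $T$. Then $\bigoplus_iJ_i$ is an ideal. It vanishes on the generic fibre $Z\subseteq\Sigma$ of the first projection, which consists of $e$ points conjugate over $K$.

\medskip\noindent
\textbf{Step 1: $\codim J_i<3e/2$ for $i\in\{\ell,2\ell\}$.} Let $k=\codim J_i$, and choose monomials $G_1,\dots,G_k$ of degree $i$ that are independent modulo $J_i$. Let $A_1,\dots,A_k$ be forms of degree $9i$ on the first plane. If $\sum A_jG_j$ vanishes on $T$, then every $A_j$ vanishes on $X$, and so $A_j=0$ because $9i<r$. Thus
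\[
k\binom{9i+2}2\le\dim L(iD),
\]
where $D$ is cut out on $T$ by a form of bidegree $(9,1)$. Here $\deg D=10re$, and $2g(E)>er(r-3)$ by the Hurwitz genus formula. By Lemma \ref{castelnuovo} and \eqref{eq:ell},
\[
\dim L(iD)\le i+1+\frac{100\,i(i+1)\,er}{2(r-3)-40i}\le52ei^2 .
\]
It follows that $k\le104e/81<3e/2$.

\medskip\noindent
\textbf{Step 2: common factors.} As $\ell^2\ge100e$, the space $J_\ell$ is nonzero. Let $G\in K[U]$ be the greatest common divisor of its elements, and let $a=\deg G$. Then
\[
\frac{a\ell}2\le\binom{\ell+2}2-\binom{\ell-a+2}2\le\codim J_\ell<\frac{3e}2 .
\]
So $a<3e/\ell<\ell$. By Lemma \ref{nocurve}, $G$ does not vanish on all of $Z$. By conjugacy, it vanishes at no point of $Z$.

\medskip\noindent
\textbf{Step 3: reducedness.} Let $Z'$ be the part supported on $Z$ of the scheme defined by $J_{2\ell}$. By Step 2, $Z'$ is contained in the complete intersection of two coprime forms in $G^{-1}J_\ell$. Such a complete intersection imposes independent conditions on forms of degree $2\ell$, and so does each of its subschemes. Hence the length of $Z'$ is at most $\codim J_{2\ell}<2e$.

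The $e$ points of $Z$ have equal multiplicities in $Z'$, so these multiplicities are $1$. This means that the differentials of the elements of $J_{2\ell}$ span the cotangent space at $(x',y')$. Since $J_{2\ell}$ is spanned by forms $\Phi$ defined over $\FF_{q^2}$, two of these have nonzero Jacobian determinant. Their common factor cannot vanish on $T$, and we divide by it.
\end{proof}

\begin{lemma}\label{genusT}
We have $2g(E)\le1.1\,eq^2$.
\end{lemma}

\begin{proof}
At the generic point of $T$, the complete intersection $\Phi_1=\Phi_2=0$ is \'etale over the first plane. Let $S$ be the minimal resolution of the normalization of its component containing $T$, and let $T'\subset S$ be the strict transform of $T$.

The canonical class $K_S$ is the pullback of the dualizing sheaf of the complete intersection, minus an effective divisor not containing $T'$. This gives $K_S\cdot T'\le40\ell re$. The pullback of $X$ from the first plane is $T'$ plus an effective divisor not containing $T'$. This gives $T'^2\le r^2e$. By adjunction $2g(E)-2\le er(r+40\ell)$, and the claim follows from \eqref{eq:ell}.
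\end{proof}

\subsection{Components with many rational places}

The next proof uses an auxiliary function vanishing at the rational places, in the spirit of \cite{SV}.

\begin{proposition}\label{graph}
If $N(E)>41\ell rqe$, then $e=1$.
\end{proposition}

\begin{proof}
We regard $\Phi_1,\Phi_2$ as polynomials in $x,y,x',y'$, and write $[z,z']\in E$ for their Jacobian determinant with respect to two variables $z,z'$. Put
\[
a_0=[x,x'],\quad a_1=[y,x'],\quad a_2=[x,y'],\quad a_3=[y,y'],\quad j=[x',y'] .
\]
These functions lie in $L(D_\infty)$, for an effective divisor $D_\infty$ of degree $B=40\ell re$ whose support is the set of poles of $x$ and $x'$. This set has at most $2e$ places.

Differentiating $\Phi_i=0$ gives
\[
(\partial_x\Phi_i+x^q\partial_y\Phi_i)\,dx+(\partial_{x'}\Phi_i+x'^q\partial_{y'}\Phi_i)\,dx'=0,\qquad i=1,2 .
\]
The determinant of this system vanishes, that is,
\begin{equation}\label{eq:first}
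a_0+a_1x^q+a_2x'^q+a_3x^qx'^q=0 .
\end{equation}

We claim that $\Delta=a_0a_3-a_1a_2$ is nonzero. If all $a_i$ were zero, then $j\ne0$ would give $\partial_x\Phi_i=\partial_y\Phi_i=0$ in $E$ and hence $dx'=0$, contradicting separability. So if $\Delta=0$, the left-hand side of \eqref{eq:first} factors, and $-x^q$ or $-x'^q$ is a ratio of two of the $a_i$. This is impossible, since these functions have degree $q^2e>B$.

Raising \eqref{eq:first} to the power $q$ gives
\begin{equation}\label{eq:second}
(a_0^q+a_1^qx^{q^2})+(a_2^q+a_3^qx^{q^2})\,x'^{q^2}=0 .
\end{equation}
Hence the function $(a_0^q+a_1^qx)+(a_2^q+a_3^qx)x'$ vanishes at all rational places outside the support of $D_\infty$. It has at most $qB+2qe$ poles, counted with multiplicity, while $N(E)-2e>qB+2qe$. Therefore
\begin{equation}\label{eq:third}
(a_0^q+a_1^qx)+(a_2^q+a_3^qx)\,x'=0 .
\end{equation}

Let $P$ be an affine rational point of $X$ such that no place above it is a zero of $j\Delta$ or lies in the support of $D_\infty$. By \eqref{eq:ell}, there are at least $q^3-3B-2e\ge0.99q^3$ such points. Let $R$ be a place of $E$ above $P$. As $\Delta(R)\ne0$, Equation \eqref{eq:third} shows that $a_2^q+a_3^qx$ does not vanish at $R$. Comparing \eqref{eq:second} and \eqref{eq:third} at $R$, we find $x'(R)\in\FF_{q^2}$, and then also $y'(R)\in\FF_{q^2}$. Since $j(R)\ne0$, Hensel's lemma shows that $x',y'$ expand at $R$ as power series in $x-x(P)$ over $\FF_{q^2}$. So $R$ is rational and unramified over $P$.

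Thus all these points $P$ split completely, and $N(E)\ge0.99\,eq^3$. If $e\ge2$, however, Theorem \ref{ihara} and Lemma \ref{genusT} give
\[
N(E)\le q^2+1+q^3\sqrt{0.605\,e^2+0.55\,e}\le q^2+1+0.94\,eq^3,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainrigid}]
The field $F$ is not rational. By the Hurwitz genus formula, $f$ has fewer than $q^2$ ramification points and $2g(F)\le2+q^2/d$. The Hasse--Weil bound gives
\[
N(F)\le(q+1)^2+q^3/d\le2.01\,q^3/\mu .
\]
Consider the pairs $(P,P')$ of unramified rational points of $X$ with $f(P)=f(P')$. By the Cauchy--Schwarz inequality, there are at least $(q^3-q^2)^2/N(F)\ge0.49\,q^3\mu$ of them.

Each pair is a smooth rational point of $X\times_YX$. It therefore gives a rational place of a unique component, which is geometrically irreducible and defined over $\FF_{q^2}$. The degrees $e$ of all components add up to $d$. By Proposition \ref{graph}, those with $e\ge2$ account for at most $41\ell rqd\le0.01\,q^3\mu$ pairs. The remaining components are graphs of elements of $\Aut(\cH_q/F)$, and each has $q^3+1$ rational points. Hence there are more than $\mu/3$ of them.
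\end{proof}

\section{The covering problem for $\tilde\cY_{n,s}$ and $\tilde\cX_{a,b,n,s}$}\label{sec:covering}

Let $q=p^a$, let $n\ge3$ be odd, and let $s$ divide $m=(q^n+1)/(q+1)$. Put $M=m/s$, which is odd. Let $b$ divide $a$, let $\Tr$ be the trace polynomial of $\FF_q/\FF_{p^b}$, and let $c_0^{q-1}=-1$. The function fields $\FF_{q^{2n}}(x,y,z)$ of \cite{TTT,BDMZ} are given by
\[
\begin{array}{lll}
\cY_{n,s}: & y^{q+1}=x^q+x, & z^M=y^{q^2}-y,\\
\tilde\cY_{n,s}: & y^{q+1}=x^{q+1}-1, & z^M=(x^{q^2}-x)/y^q,\\
\cX_{a,b,n,s}: & c_0y^{q+1}=\Tr(x), & z^M=y^{q^2}-y,\\
\tilde\cX_{a,b,n,s}: & c_0(1+y^{-q-1})=\Tr(x), & z^M=(y^{q^2-1}-1)/y^{q-1}.
\end{array}
\]
For large $s$ their genus is far below the range of Section \ref{sec:rigid}, so we argue differently.

\begin{theorem}\label{maincover}
Let $q>2$, $s\ne m$ and $b<a$ where $b$ occurs. Over $\K$, none of the four function fields above embeds in the function field of a smooth plane curve. In particular, none of them embeds in any Hermitian function field.
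\end{theorem}

As in \cite[Section 3]{MW2}, we turn an equation between functions into an identity between forms. To obtain the forms for all $s$, we use the vector bundle method of Lazarsfeld and Reider; see \cite{Laz}. The following lemma is known, and we include a proof valid in every characteristic.

\begin{lemma}\label{reider}
Let $X$ be a smooth plane curve of degree $r$ over $\K$, and let $0<\theta\le1/2$. Let $\mathcal L$ be a globally generated line bundle on $X$ with $0<\deg\mathcal L<\theta(1-\theta)r^2$. Then $\mathcal L$ embeds in $\cO_X(k)$ for some $k<\theta r$.
\end{lemma}

\begin{proof}
Choose sections $s_1,s_2$ without common zeros, and let $\mathcal E$ be the kernel of the surjection $\cO_{\PP^2}^2\to\mathcal L$ which they define. It is a rank two bundle with $c_1=-r$ and $c_2=\deg\mathcal L<c_1^2/4$.

By Schwarzenberger's argument \cite{Sch}, $\mathcal E(k)$ has a nonzero section for some $k<r/2$. Indeed, for the largest integer $k<r/2$ the Riemann--Roch theorem gives $\chi(\mathcal E(k))>0$. Moreover $H^2(\mathcal E(k))$ is dual to $H^0(\mathcal E(r-3-k))$, and $r-3-k<k$.

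Take $k$ minimal. The section then has finitely many zeros, so
\[
0\le c_2(\mathcal E(k))=\deg\mathcal L-k(r-k),
\]
and hence $k<\theta r$. The section is a nonzero pair of forms $G_1,G_2$ of degree $k<r$ with $G_1s_1+G_2s_2=0$ on $X$. Thus $G_2/s_1=-G_1/s_2$ is a nonzero section of $\cO_X(k)\otimes\mathcal L^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maincover}]
Let $F$ be one of the four fields, extended to $\K$. Put $A=q$ in the first two cases and $A=q/p^b$ in the last two. Then $F$ has degree $M$ over $F_0=\K(x,y)$. We can write $F_0=\K(u,v)$ with $u^{q+1}=\Lambda(v)$, where $\Lambda$ is a separable additive polynomial of degree $A$. The functions $u,v$ have a single common pole, of orders $A$ and $q+1$, and $g(F_0)=q(A-1)/2>0$. The genus formulas in \cite{TTT,BDMZ} read
\[
\lambda:=\frac{2g(F)-2}{M}=(qA-1)(q+1)-\frac{q^2A+1}{M}.
\]

Suppose that $F\subseteq\K(X)$ for a smooth plane curve $X$ of degree $r$. Replacing $X$ by a Frobenius twist, we may assume that the extension is separable. The Hurwitz genus formula for $\K(X)/F$ gives $d_0:=[\K(X):F_0]<r^2/\lambda$.

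\medskip\noindent
\textbf{Case 1: $A\ge3$.} Since $M\ge3$ and $q\ge3$, we have
\[
\lambda\ge2q^2+2q-\tfrac43\ge(q+1)^3/q .
\]
The functions $1,u,v$ generate a line bundle on $X$ of degree $(q+1)d_0<qr^2/(q+1)^2$. By Lemma \ref{reider} with $\theta=1/(q+1)$, we have $u=G_1/G_0$ and $v=G_2/G_0$ for forms $G_i$ of degree less than $r/(q+1)$. After clearing denominators, $u^{q+1}-\Lambda(v)$ becomes a form of degree less than $r$.

\medskip\noindent
\textbf{Case 2: $A=2$.} As $b$ divides $a$, this forces $q=4$. Then $3\nmid M$, so $M\ge5$ and $\lambda>28$. On $X$ the functions $u$ and $v$ have degrees less than $r^2/14$ and $5r^2/28$. By Lemma \ref{reider}, they are ratios of forms of degrees less than $r/10$ and $r/4$ respectively. After clearing denominators, $u^5-\Lambda(v)$ becomes a form of degree less than $5r/10+2r/4=r$.

\medskip
In both cases the form vanishes on $X$, so it is zero. Hence the map from $X$ to the curve $u^{q+1}=\Lambda(v)$ extends to a rational map on $\PP^2$. Its restriction to a general line is nonconstant, which contradicts $g(F_0)>0$.
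\end{proof}

\begin{corollary}
The function field $\tilde\cY_{n,s}$ is isomorphic to a subfield of $\cH_{q^n}$ if and only if $q=2$ or $s=m$. For $b<a$, the function field $\tilde\cX_{a,b,n,s}$ is isomorphic to a subfield of $\cH_{q^n}$ if and only if $s=m$.
\end{corollary}

\begin{proof}
If $s=m$, both fields are contained in $\FF_{q^{2n}}\cH_q$. This field embeds in $\cH_{q^n}$ through the $m$-th powers of the Fermat coordinates. If $q=2$, the BM function field, which contains $\tilde\cY_{n,s}$, is a subfield of $\cH_{2^n}$; see \cite{MW2}. All other cases are excluded by Theorem \ref{maincover}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBTZ} D. Bartoli, H. Borges, M. Timpanella and G. Zini, \emph{Maximal curves with trivial automorphism group}, arXiv:2610.35788.

\bibitem{BDMZ} P. Beelen, T. Drue, M. Montanucci and G. Zini, \emph{Non-isomorphic subfields of the BM and GGS maximal function fields}, arXiv:2506.20210.

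\bibitem{BM} P. Beelen and M. Montanucci, \emph{A new family of maximal curves}, J. London Math. Soc. 98 (2018), 573--592.

\bibitem{DM} I. Duursma and K.-H. Mak, \emph{On maximal curves which are not Galois subcovers of the Hermitian curve}, Bull. Braz. Math. Soc. 43 (2012), 453--465.

\bibitem{GGS} A. Garcia, C. G\"uneri and H. Stichtenoth, \emph{A generalization of the Giulietti--Korchm\'aros maximal curve}, Adv. Geom. 10 (2010), 427--434.

\bibitem{GK} M. Giulietti and G. Korchm\'aros, \emph{A new family of maximal curves over a finite field}, Math. Ann. 343 (2009), 229--245.

\bibitem{HKT} J. W. P. Hirschfeld, G. Korchm\'aros and F. Torres, \emph{Algebraic curves over a finite field}, Princeton University Press, 2008.

\bibitem{HLX} X.-D. Hou, K. H. Leung and Q. Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory 97 (2002), 1--9.

\bibitem{Iha} Y. Ihara, \emph{Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo 28 (1981), 721--724.

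\bibitem{Laz} R. Lazarsfeld, \emph{Lectures on linear series}, in: Complex algebraic geometry, IAS/Park City Math. Ser. 3, Amer. Math. Soc., 1997, 161--219.

\bibitem{MW1} L. Ma and Y. Wang, \emph{Explicit equations of Galois subfields of Hermitian function fields with respect to decomposition groups}, arXiv:2609.19095.

\bibitem{MW2} L. Ma and Y. Wang, \emph{A new family of maximal curves not covered by the Hermitian curve}, arXiv:2609.19546.

\bibitem{MW3} L. Ma and Y. Wang, \emph{Maximal curves of large genus or with many automorphisms}, arXiv:2612.22937.

\bibitem{Sch} R. L. E. Schwarzenberger, \emph{Vector bundles on the projective plane}, Proc. London Math. Soc. 11 (1961), 623--640.

\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. 52 (1986), 1--19.

\bibitem{TTT} S. Tafazolian, A. Teher\'an-Herrera and F. Torres, \emph{Further examples of maximal curves which cannot be covered by the Hermitian curve}, J. Pure Appl. Algebra 220 (2016), 1122--1132.

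\bibitem{Wie} H. Wielandt, \emph{Finite permutation groups}, Academic Press, 1964.

\end{thebibliography}

\end{document}
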